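# Unimodality of planar Dirichlet means and Lamperti-type laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamperti-type variables, occupation times of generalized Bessel bridges and Cauchy variables are all means of Dirichlet processes. We study the shape of such means in the plane. The main result is that the Dirichlet mean of order 3 is star unimodal for every base measure, and that its mode can be taken to be a centerpoint of that measure. No symmetry or regularity is assumed, and the statement is false for every smaller order. As consequences we obtain star unimodality of (i) the Lamperti-type ratios $X/S_{\alpha,3}$, where $X$ is any planar strictly $\alpha$-stable vector with $0<\alpha<1$, (ii) all planar $\mathrm{PD}(\alpha,3)$ means, and (iii) all planar strictly 1-stable laws, together with the stable laws subordinated to them. The proof attaches to a critical point of the density an analytic self-map of the unit disc, which turns an oscillatory inversion formula into an integral whose sign can be determined.

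## 1. Introduction

Let $H$ be a probability measure on $\mathbb R^d$ with $\int\log(1+|y|)H(dy)<\infty$, and let $R_1,R_2,\ldots$ be i.i.d. with law $H$. For $\theta>0$, and an independent sequence $(P_k)$ with the Poisson–Dirichlet law $\mathrm{PD}(0,\theta)$, the vector
$$
M_\theta(H)=\sum_{k\ge1}P_kR_k
$$
is the *Dirichlet mean* of order $\theta$ and base $H$. James [7] showed that the ratios $S_\alpha/S_{\alpha,\theta}$, which generalize the variable of Lamperti [11], are of this form. So are the occupation times of generalized Bessel bridges [7, 8] and all multivariate Cauchy vectors [12].

Much of the work on these laws concerns formulae for their densities; see [3, 7, 8, 13]. The formulae are usually oscillatory integrals, and it is hard to read the shape of a law from them. There is one transparent case. For $d=1$, $\theta=2$ and a smooth $H$ with distribution function $F$, the inversion formula of Cifarelli and Regazzini [3] shows that the density satisfies
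$$
f'(x)=\frac1\pi\sin(2\pi F(x))\exp\Big\{-2\int\log|x-y|\,H(dy)\Big\}.
\tag{1.1}
$$
Thus $M_2(H)$ is unimodal, and its mode is a median of $H$.

We prove the planar counterpart of this fact. **For every $H$ on $\mathbb R^2$ there are a point $m$ and a random vector $Y$ such that**
$$
M_3(H)\overset d=m+U^{1/2}Y,
\tag{1.2}
$$
**where $U$ is uniform on $[0,1]$ and independent of $Y$. Moreover, every closed half-plane containing $m$ has $H$-mass at least $1/3$.** Representation (1.2) is star unimodality about $m$. For a continuous density, it says that the density does not increase along any ray from $m$. The second assertion says that $m$ is a centerpoint of $H$, whose existence is Rado's theorem [16].

The difficulty is the lack of both symmetry and log-concavity. On the line, Yamazato [18] proved that all self-decomposable laws, and hence all stable laws, are unimodal. In several dimensions, the theorems of Kanter [9] and Wolfe [17] cover the symmetric stable and symmetric self-decomposable laws. If $\theta H$ consists of atoms of mass at least one, then $M_\theta(H)$ is log-concave; see Karlin, Micchelli and Rinott [10]. None of these results applies to a general planar base, or to a general non-symmetric bivariate Cauchy law. The latter is a special case of (1.2).

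The larger goal would be unimodality for all $\theta\ge d+1$ in every dimension, which would include all multivariate stable laws. We do not reach it. Our theorem concerns the plane and the critical order $\theta=3$.

### 1.1. Outline

Section 2 expresses the gradient of the density of $M_3(H)$ through the directions in which the mass of $H$ is seen from a point. It then studies the critical points by a boundary maximum principle, and derives an identity which compares a critical point with any other point. Section 3 combines this identity with a winding number argument to prove the main result, Proposition 3.2. Section 4 treats Lamperti-type vectors, occupation times and stable laws. Section 5 shows that the order cannot be lowered and describes what remains open.

### 1.2. Notation and background

We write $\gamma_a$ for a gamma variable of shape $a$ and $F_X$ for the law of $X$. Factors in products and ratios are independent. We identify $\mathbb R^2$ with $\mathbb C$, and $x\cdot y$ is the real scalar product. The *disc algebra* consists of the functions analytic in the unit disc and continuous on its closure.

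The logarithmic moment condition on $H$ is equivalent to almost sure absolute convergence of the series for $M_\theta(H)$ [5]. The Cifarelli–Regazzini identity [3], in the form of [12, Proposition 3.1], states that for $z>0$ and $\xi\in\mathbb R^d$,
$$
\mathbb E\big[(z+i\xi\cdot M_\theta(H))^{-\theta}\big]
=\exp\Big\{-\theta\int\log(z+i\xi\cdot y)\,H(dy)\Big\}.
\tag{1.3}
$$
The transform $\mathbb E[(1+i\xi\cdot X)^{-\theta}]$ determines the law of $X$. Indeed, it determines that of $\gamma_\theta X$, and the gamma factor can be cancelled in each projection because its Mellin transform has no zeros.

A planar vector is *star unimodal about* $m$ if it has the law of $m+U^{1/2}Y$ for some $Y$. If it has a density $f$, this is equivalent to
$$
f(m+t(x-m))\ge f(x)\quad\text{for almost every }x,
\tag{1.4}
$$
for each $t\in(0,1)$; see Olshen and Savage [14] and [4, Chapter 2]. The property passes to weak limits when the points $m$ converge, since the corresponding vectors $Y$ are then tight.

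## 2. Distributional results for $M_3(H)$

### 2.1. The gradient of the density

Call $A:\mathbb R\to\mathbb R$ an *angular function* if it is Lipschitz, strictly increasing, and satisfies $A(\phi+2\pi)=A(\phi)+3$. It is the distribution function of a measure of mass 3 on the circle. Set
$$
\mu_A(\phi)=A(\phi)-A(\phi-\pi),\qquad
w_A(\phi)=\exp\Big\{-\int_0^{2\pi}\log|2\sin(\phi-\psi)|\,dA(\psi)\Big\}.
$$
The function $w_A$ is positive, continuous and $\pi$-periodic. Since $\mu_A(\phi)+\mu_A(\phi-\pi)=3$, the function $\cos(\pi\mu_A)$ changes sign under a shift by $\pi$. With $n_\phi=-ie^{i\phi}$, so that $n_\phi\cdot e^{i\sigma}=\sin(\phi-\sigma)$, define the vector
$$
b(A)=\int_0^\pi n_\phi\,w_A(\phi)\cos(\pi\mu_A(\phi))\,d\phi .
\tag{2.1}
$$
We say that $A$ is *balanced* if $b(A)=0$.

If $A_k\to A$ uniformly with a common Lipschitz constant, then $A_k'\to A'$ weak-$*$ in $L^\infty$. Hence $w_{A_k}\to w_A$ pointwise and boundedly, and $b(A_k)\to b(A)$.

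Call $H$ *regular* if it has a density $h$ with $0<h(y)\le K(1+|y|)^{-3}$ for some constant $K$. Each point $x$ then has the angular function
$$
A_x(\phi)=3\int_0^\phi\!\int_0^\infty h(x+re^{i\psi})\,r\,dr\,d\psi ,
$$
and $\mu_{A_x}(\phi)=3H\{y:n_\phi\cdot(y-x)>0\}$.

**Proposition 2.1.** *If $H$ is regular, then $M_3(H)$ has a $C^1$ density $f$ which vanishes at infinity, and*
$$
\nabla f(x)=\frac8{\pi^2}\exp\Big\{-3\int\log|y-x|\,H(dy)\Big\}\,b(A_x).
\tag{2.2}
$$

*Proof.* Let $f_\varepsilon$ be the density obtained by convolving the law of $M_3(H)$ with the isotropic Cauchy law whose Fourier transform is $e^{-\varepsilon|\xi|}$. Use Fourier inversion in polar coordinates, the formula $\int_0^\infty r^2e^{-rz}dr=2z^{-3}$, and (1.3). This gives
$$
\nabla f_\varepsilon(x)=\frac i{2\pi^2}\int_0^{2\pi}n_\phi
\exp\Big\{-3\int\log\big(\varepsilon+i\,n_\phi\cdot(y-x)\big)H(dy)\Big\}d\phi ,
$$
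where $n_\phi$ is read as a real vector with two components.

The one-dimensional projections of $H$ have uniformly bounded densities. So the exponential is uniformly bounded, and converges as $\varepsilon\downarrow0$ uniformly in $(x,\phi)$. With $\mu=\mu_{A_x}(\phi)$, its limit has argument $-\frac\pi2(2\mu-3)$ and modulus
$$
8\exp\Big\{-3\int\log|y-x|\,H(dy)\Big\}\,w_{A_x}(\phi).
$$
Since $ie^{-i\pi(2\mu-3)/2}=e^{-i\pi\mu}$, taking real parts shows that $\nabla f_\varepsilon$ converges uniformly to the right side of (2.2).

The distributional gradient of the law of $M_3(H)$ is therefore a bounded continuous function. Hence the law has a $C^1$ Lipschitz density. Being integrable, this density vanishes at infinity. $\square$

### 2.2. Balanced angular functions

The next result is a variant of the boundary lemmas of Julia and Jack [6]. We state it in a form that needs no differentiability on the circle.

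**Proposition 2.2.** *Let $Z$ belong to the disc algebra, with $\operatorname{Re}Z\ge0$ and $Z(e^{i\phi_0})=0$. Suppose there are constants $\gamma$ and $K$ such that*
$$
\operatorname{sgn}(t)\big(\arg Z(e^{i(\phi_0+t)})-\gamma\big)\ge-K|t|
\tag{2.3}
$$
*for all small $t$ at which $Z(e^{i(\phi_0+t)})\neq0$. Then $Z\equiv0$.*

*Proof.* Otherwise $\operatorname{Re}Z>0$ in the open disc, and $Z\ne0$ almost everywhere on the circle. The harmonic function $\arg Z$ is bounded by $\pi/2$. The Schwarz integral formula gives
$$
\log\frac{|Z(re^{i\phi_0})|}{|Z(0)|}
=\frac1\pi\int_{-\pi}^{\pi}\frac{r\sin t}{1-2r\cos t+r^2}
\big(\arg Z(e^{i(\phi_0+t)})-\gamma\big)\,dt .
$$
The kernel has the sign of $t$, and its modulus is at most $1/|t|$. By (2.3), the right side is bounded below as $r\uparrow1$. This contradicts $Z(e^{i\phi_0})=0$. $\square$

We now attach two analytic functions to an angular function $A$. Write
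$$
u=\pi A(\phi),\qquad v=\pi A(\phi-\pi).
$$
Since $A'$ is bounded, the even analytic function
$$
L(z)=-\int_0^{2\pi}\log(1-z^2e^{-2i\psi})\,dA(\psi)
$$
is Hölder continuous on the closed disc. On the circle, $\operatorname{Re}L=\log w_A$. Its Fourier series shows that
$$
\frac d{d\phi}\operatorname{Im}L(e^{i\phi})=\pi A'(\phi)+\pi A'(\phi-\pi)-3 .
$$
Hence, for a suitable constant $c$ of modulus one, the function $G_A(z)=cz^3e^{L(z)}$ satisfies
$$
G_A(e^{i\phi})=w_A(\phi)\,e^{i(u+v)} .
\tag{2.4}
$$
It is odd, and its only zero in the closed disc is a triple zero at the origin.

The function $w_A\cos(\pi\mu_A)$ is Hölder continuous and has only odd frequencies. By Privalov's theorem on conjugate functions, it is the real part on the circle of an odd function $C_A$ in the disc algebra. By (2.1), $A$ is balanced exactly when $C_A'(0)=0$. In that case
$$
\Sigma_A=C_A/G_A
$$
is an even function in the disc algebra. This is the step at which the total mass must be 3.

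For real $u,v$, define an affine function of $\zeta\in\mathbb C$ by
$$
\ell(u,v;\zeta)=\cos(u-v)-\operatorname{Re}\big(\zeta e^{i(u+v)}\big).
$$
On the unit circle it factorizes:
$$
\ell(u,v;e^{-2i\tau})=2\sin(u-\tau)\sin(v-\tau).
\tag{2.5}
$$
Its zero set is therefore the line through $e^{-2iu}$ and $e^{-2iv}$. When these points coincide, it is the tangent to the circle. By (2.4) and the definition of $C_A$,
$$
\ell\big(u,v;\Sigma_A(e^{i\phi})\big)=0\qquad\text{for all }\phi .
\tag{2.6}
$$

**Proposition 2.3.** *Let $A$ be balanced. Then:*

(i) *$|\Sigma_A|<1$ on the closed disc;*

(ii) *$1<\mu_A<2$;*

(iii) *there is a continuous $2\pi$-periodic function $\rho_A>0$, with $\rho_A(\phi)+\rho_A(\phi-\pi)=1$, such that*
$$
\Sigma_A(e^{i\phi})=\rho_A(\phi)\,e^{-2iu}+\rho_A(\phi-\pi)\,e^{-2iv}.
$$

*Proof.* Suppose that the maximum of $|\Sigma_A|$ is at least 1. Let it be attained at $e^{i\phi_0}$, and let $\zeta_0,u_0,v_0$ be the values of $\Sigma_A,u,v$ there. Then
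$$
Z=1-\Sigma_A/\zeta_0
$$
has nonnegative real part and vanishes at $e^{i\phi_0}$. We show that $Z\not\equiv0$ and that (2.3) holds, contrary to Proposition 2.2.

*Case $|\zeta_0|>1$.* Write $\zeta_0e^{i(u_0+v_0)}=p+iq$. By (2.6), $p=\cos(u_0-v_0)$, so $|q|>|\sin(u_0-v_0)|$. At $(u_0,v_0;\zeta_0)$,
$$
\partial_u\ell=q-\sin(u_0-v_0),\qquad \partial_v\ell=q+\sin(u_0-v_0).
$$
Thus $q\ell$ is strictly increasing in both $u$ and $v$ near this point. For $\phi$ slightly larger than $\phi_0$ we have $u>u_0$ and $v>v_0$, and (2.6) yields
$$
0>q\,\ell\big(u_0,v_0;\Sigma_A(e^{i\phi})\big)=pq\operatorname{Re}Z-q^2\operatorname{Im}Z .
$$
Hence $Z(e^{i\phi})\ne0$ and $\arg Z(e^{i\phi})>\arctan(p/q)$. For $\phi$ slightly smaller than $\phi_0$ the inequalities are reversed. This is (2.3), with $\gamma=\arctan(p/q)$ and $K=0$.

*Case $|\zeta_0|=1$.* Now (2.6) places $\Sigma_A(e^{i\phi})$ on the closed chord between $e^{-2iu}$ and $e^{-2iv}$, for every $\phi$. In particular $\zeta_0$ is an endpoint of its chord. Since $\Sigma_A$ is even, we may replace $\phi_0$ by $\phi_0-\pi$ if necessary and assume $\zeta_0=e^{-2iu_0}$. Then $Z(e^{i\phi})$ is a convex combination of
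$$
Z_1=1-e^{-2i(u-u_0)}\qquad\text{and}\qquad Z_2=1-e^{-2i(v-u_0)} .
$$
For $\phi\ne\phi_0$ near $\phi_0$, both numbers have positive real part, so $Z\not\equiv0$. Also $\arg Z_1\to\pm\pi/2$ as $\phi\to\phi_0\pm$.

If $v_0-u_0\in\pi\mathbb Z$, then $\arg Z_2$ has the same limits, and (2.3) holds with $\gamma=0$. Otherwise $\arg Z_2$ is Lipschitz near $\phi_0$, with a value $\gamma\in(-\pi/2,\pi/2)$ at $\phi_0$. As $\arg Z$ lies between $\arg Z_1$ and $\arg Z_2$, (2.3) holds again. This proves (i).

By (i) and (2.6), none of the lines is tangent to the circle. So $\mu_A=(u-v)/\pi$ is never an integer. It is continuous and takes the value $3/2$, which gives (ii). Finally, $\Sigma_A(e^{i\phi})$ is an interior point of its chord, and the shift $\phi\mapsto\phi-\pi$ fixes this point and exchanges the endpoints. This gives (iii). $\square$

### 2.3. A comparison identity

The function $\Sigma_A$ of one balanced $A$ can be used to rewrite $b(B)$ for every $B$.

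**Proposition 2.4.** *Let $A$ be balanced and let $B$ be any angular function. Set*
$$
\delta(\phi)=B(\phi)-A(\phi),\qquad \nu(\phi)=A(\phi)-B(\phi-\pi).
$$
*Then, for every real $\sigma$,*
$$
b(B)\cdot e^{i\sigma}
=2\int_{-\pi}^{\pi}\rho_A\,w_B\,\sin(\phi-\sigma)\,\sin(\pi\delta)\,\sin\big(\pi(\nu-1)\big)\,d\phi .
\tag{2.7}
$$

*Proof.* The function $\Sigma_AG_B$ is odd and vanishes to order at least three at the origin. Hence
$$
\int_0^\pi\sin(\phi-\sigma)\operatorname{Re}(\Sigma_AG_B)(e^{i\phi})\,d\phi=0 .
$$
Subtract this from the expression for $b(B)\cdot e^{i\sigma}$ given by (2.1). With $\tilde u=\pi B(\phi)$ and $\tilde v=\pi B(\phi-\pi)$, formula (2.4) gives
$$
b(B)\cdot e^{i\sigma}=\int_0^\pi\sin(\phi-\sigma)\,w_B(\phi)\,\ell\big(\tilde u,\tilde v;\Sigma_A(e^{i\phi})\big)\,d\phi .
$$
By Proposition 2.3(iii) and (2.5), the last factor equals
$$
2\rho_A(\phi)\sin(\tilde u-u)\sin(\tilde v-u)+2\rho_A(\phi-\pi)\sin(\tilde u-v)\sin(\tilde v-v).
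$$
This is $k(\phi)-k(\phi-\pi)$, where $k=2\rho_A\sin(\pi\delta)\sin(\pi(\nu-1))$; here we used $\pi B(\phi-2\pi)=\tilde u-3\pi$. Shifting the variable by $\pi$ in the second term gives (2.7). $\square$

**Proposition 2.5.** *Let $A$ be balanced, and let $B\ne A$ be an angular function such that, for some $\sigma$,*
$$
\sin(\phi-\sigma)\,\big(B(\phi)-A(\phi)\big)\le0\qquad\text{for all }\phi .
\tag{2.8}
$$

(i) *If $1<\mu_B<2$, then $b(B)\cdot e^{i\sigma}<0$.*

(ii) *In all cases, $b(B)\ne0$.*

*Proof.* By (2.8) and continuity, $\delta(\phi)\delta(\phi-\pi)\le0$. Under the hypothesis of (i), it follows that
$$
|\delta(\phi)|\le|\delta(\phi)-\delta(\phi-\pi)|=|\mu_B(\phi)-\mu_A(\phi)|<1 .
$$
Also
$$
\nu(\phi)=\mu_A(\phi)-\delta(\phi-\pi)=\mu_B(\phi)-\delta(\phi)
$$
lies between $\mu_A(\phi)$ and $\mu_B(\phi)$, and hence in $(1,2)$. The integrand in (2.7) is therefore nonpositive, and is not identically zero. This proves (i).

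If $b(B)=0$, then Proposition 2.3(ii) supplies the hypothesis of (i), and we obtain a contradiction. $\square$

## 3. Star unimodality

Proposition 2.5(i) controls the density only on the set of centerpoints. Outside this set the integrand of (2.7) can change sign. To deal with this, we replace $A$ by other balanced functions, chosen to suit $B$.

**Proposition 3.1.** *Let $A$ be balanced, and let $B$ be an angular function with*
$$
B<A\ \text{ on }(0,\pi),\qquad B>A\ \text{ on }(-\pi,0).
\tag{3.1}
$$
*Then $\operatorname{Re}b(B)\le0$.*

*Proof.* By continuity and periodicity, $A=B$ at $0$ and $\pm\pi$.

*Step 1: new balanced functions.* Fix an integer $N\ge2$. For $s=(s_1,s_2)$ in the triangle $T=\{0\le s_1\le s_2\le\pi\}$ and $0\le\phi\le\pi$, set
$$
\begin{aligned}
V_s(\phi)&=\max\big\{B(\phi),\ \min\{A(s_2),\ A(\phi)+N(\phi-s_1)\}\big\},\\
V_s(\phi-\pi)&=\min\big\{B(\phi-\pi),\ \max\{A(s_1-\pi),\ A(\phi-\pi)+N(\phi-s_2)\}\big\}.
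\end{aligned}
$$
These formulae agree with $A$ at $0$ and $\pm\pi$. They define a nondecreasing Lipschitz function, which we extend by $V_s(\phi+2\pi)=V_s(\phi)+3$. For $0<\tau<1$,
$$
A_{s,\tau}=(1-\tau)A+\tau V_s
$$
is an angular function, and $b(A_{s,\tau})$ is continuous in $(s,\tau)$.

Let $\phi\in(0,\pi)\setminus\{s_1,s_2\}$. By (3.1) and the strict monotonicity of $A$, the difference $V_s-A$ is positive at $\phi$ if $s_1<\phi<s_2$, and negative otherwise. At $\phi-\pi$ it has the opposite sign. Hence, for $s\in\partial T$, the function $A_{s,\tau}$ differs from $A$ and satisfies (2.8), in the role of $B$, with
$$
\sigma(s)=
\begin{cases}
0,& s_1=s_2,\\
s_2,& s_1=0,\\
s_1+\pi,& s_2=\pi .
\end{cases}
$$
The map $s\mapsto e^{i\sigma(s)}$ is continuous on $\partial T$ and winds once around the origin.

By Proposition 2.5(ii), $b(A_{s,\tau})\ne0$ for $s\in\partial T$ and every $\tau\in(0,1)$. Its winding number along $\partial T$ therefore does not depend on $\tau$. For small $\tau$ we have $1<\mu_{A_{s,\tau}}<2$ for all $s$, so Proposition 2.5(i) gives
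$$
b(A_{s,\tau})\cdot e^{i\sigma(s)}<0,\qquad s\in\partial T .
$$
The winding number is thus nonzero. Consequently, for every $\tau$ there is an $s\in T$ such that $A_{s,\tau}$ is balanced. Let $Q_N$ be such a function for $\tau=1-1/N$.

*Step 2: the limit $N\to\infty$.* Pass to a subsequence along which the chosen points of $T$ converge, and now write $(s_1,s_2)$ for their limit. Put
$$
a_+=A(s_2),\qquad a_-=A(s_1-\pi).
$$
In the rest of the proof, $\phi\in(0,\pi)\setminus\{s_1,s_2\}$. At $\phi$ and $\phi-\pi$, the functions $Q_N$ converge to
$$
Q(\phi)=\begin{cases}B(\phi),&\phi<s_1,\\ \max\{B(\phi),a_+\},&\phi>s_1,\end{cases}
\qquad
Q(\phi-\pi)=\begin{cases}\min\{B(\phi-\pi),a_-\},&\phi<s_2,\\ B(\phi-\pi),&\phi>s_2 .\end{cases}
$$
Proposition 2.3(ii), applied to each $Q_N$, gives
$$
1\le Q(\phi)-Q(\phi-\pi)\le2 .
\tag{3.2}
$$
We deduce three inequalities:
$$
a_+-a_-\le2,\qquad B(s_1)-a_-\ge1,\qquad a_+-B(s_2-\pi)\ge1 .
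\tag{3.3}
$$
They follow from (3.2) by taking $\phi\in(s_1,s_2)$, letting $\phi\uparrow s_1$, and letting $\phi\downarrow s_2$, respectively. These operations are unavailable when $s_1=s_2$, $s_1=0$ and $s_2=\pi$, respectively. In each of those cases the left side of the inequality in question is a value of $\mu_A$, which lies in $(1,2)$.

*Step 3: the sign of the limiting integrand.* Let
$$
\delta=B-Q,\qquad \nu(\psi)=Q(\psi)-B(\psi-\pi).
$$
We claim that
$$
\sin\psi\,\sin(\pi\delta(\psi))\,\sin\big(\pi(\nu(\psi)-1)\big)\le0
\tag{3.4}
$$
for $\psi=\phi$ and for $\psi=\phi-\pi$. We need only consider points where $\delta\neq0$.

Suppose $\delta(\phi)\ne0$. Then $\phi>s_1$ and $Q(\phi)=a_+>B(\phi)$. By (3.3),
$$
0<-\delta(\phi)\le a_+-B(s_1)\le1 .
$$
Moreover,
$$
\nu(\phi)=a_+-B(\phi-\pi)\le Q(\phi)-Q(\phi-\pi)\le2 .
$$
If $\phi>s_2$, the first inequality is an equality, so $\nu(\phi)\ge1$ by (3.2). If $\phi<s_2$, then $\nu(\phi)\ge a_+-B(s_2-\pi)\ge1$. This proves (3.4) at $\phi$.

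Suppose $\delta(\phi-\pi)\ne0$. Then $\phi<s_2$ and $Q(\phi-\pi)=a_-<B(\phi-\pi)$. By (3.3),
$$
0<\delta(\phi-\pi)\le B(s_2-\pi)-a_-\le1 .
$$
Moreover,
$$
3-\nu(\phi-\pi)=B(\phi)-a_-\le Q(\phi)-Q(\phi-\pi)\le2 .
$$
If $\phi<s_1$, the first inequality is an equality, so the left side is at least 1. If $\phi>s_1$, the left side is at least $B(s_1)-a_-\ge1$. Hence $\nu(\phi-\pi)\in[1,2]$. Since $\sin(\phi-\pi)<0$, this proves (3.4) at $\phi-\pi$.

Finally, apply (2.7) with $Q_N$ in place of $A$ and with $\sigma=0$. Let $\delta_N,\nu_N$ be the corresponding functions. Since $0<\rho_{Q_N}<1$,
$$
\operatorname{Re}b(B)\le2\int_{-\pi}^{\pi}w_B(\psi)\,
\Big[\sin\psi\,\sin(\pi\delta_N)\,\sin\big(\pi(\nu_N-1)\big)\Big]_+\,d\psi .
$$
The weight $w_B$ is bounded and does not depend on $N$. By (3.4) and dominated convergence, the right side tends to zero. $\square$

We can now prove the main result.

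**Proposition 3.2 (Unimodality of planar Dirichlet means).** *Let $H$ be any probability measure on $\mathbb R^2$ with $\int\log(1+|y|)H(dy)<\infty$. There is a point $m$ such that:*

(i) *$M_3(H)$ is star unimodal about $m$;*

(ii) *every closed half-plane containing $m$ has $H$-mass at least $1/3$.*

*If $H$ is regular, then $m$ is the only critical point of the density, and is the unique solution of $b(A_m)=0$.*

*Proof.* Suppose first that $H$ is regular. By Proposition 2.1, the density $f$ attains its maximum at some point $m$, and $A_m$ is balanced. Proposition 2.3(ii) gives (ii).

Let $x\ne m$, and rotate the plane so that $x-m$ is a positive real number. For $0<|\phi|<\pi$, consider the sector between the directions $0$ and $\phi$. The sector with vertex $x$ is contained in the one with vertex $m$, and their difference has positive mass. So $A=A_m$ and $B=A_x$ satisfy (3.1). Proposition 3.1 and (2.2) now give
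$$
(x-m)\cdot\nabla f(x)\le0 .
$$
Thus $f$ is nonincreasing on every ray from $m$, which is (i). Proposition 2.5(ii) shows that $\nabla f(x)\ne0$.

For general $H$, let $N_1,N_2,\ldots$ be independent standard Gaussian vectors, independent of everything else, and set
$$
R_k^{(n)}=R_k\mathbb I_{(|R_k|\le n)}+N_k/n .
$$
The law $H_n$ of $R^{(n)}_k$ is regular and converges weakly to $H$. Both $\sum P_k|R_k|$ and $\sum P_k|N_k|$ are almost surely finite. Hence $\sum P_kR_k^{(n)}\to\sum P_kR_k$ almost surely.

Let $m_n$ be the mode of $M_3(H_n)$. By (ii) and the tightness of $(H_n)$, the sequence $(m_n)$ is bounded. Let $m$ be the limit of a subsequence. Then (i) passes to the limit.

For a unit vector $e$ and $\varepsilon>0$, the closed half-plane $\{y:e\cdot(y-m)\ge-\varepsilon\}$ eventually contains $m_n$ along this subsequence. By the portmanteau theorem its $H$-mass is at least $1/3$. Letting $\varepsilon\downarrow0$ gives (ii). $\square$

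**Remark 3.1.** The equation $b(A_m)=0$ plays the part of the median equation $F(m)=1/2$ in (1.1). It involves only the directions in which mass is seen from $m$. So, among regular base measures, the mode is unchanged when mass is moved along the rays from $m$, however far.

**Remark 3.2.** Suppose that $H$ has compact support, and write (1.2) as $M_3(H)\overset d=(1-U^{1/2})m+U^{1/2}Y'$. Let $\lambda$ be an affine function which is positive on the convex hull of the support. The Cifarelli–Regazzini identity and an integration over $U$ give
$$
\lambda(m)\exp\Big\{-3\int\log\lambda(y)\,H(dy)\Big\}=\mathbb E\big[\lambda(Y')^{-2}\big].
$$
The right side is a Laplace transform in the three coefficients of $\lambda$. Thus a unit mass at $m$ can be subtracted from $3H$, even when $H$ has no atom there, and the resulting signed parameter still defines a probability law.

## 4. Lamperti-type vectors, occupation times and stable laws

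For $0<\alpha<1$, let $S_\alpha$ have Laplace transform $e^{-\lambda^\alpha}$ and density $f_\alpha$. Let $S_{\alpha,\theta}$ have density proportional to $t^{-\theta}f_\alpha(t)$. A vector $X$ is strictly stable of index $\alpha\in(0,1]$ if
$$
\mathbb E[e^{-i\xi\cdot X}]=e^{-\Psi(\xi)},\qquad \Psi(t\xi)=t^\alpha\Psi(\xi)\quad(t>0).
$$
No symmetry is implied.

### 4.1. Lamperti-type vectors

The first statement below is the vector form of the representation in James [7, Proposition 2.1].

**Proposition 4.1.** *Let $X$ be a strictly $\alpha$-stable vector in $\mathbb R^2$, with $0<\alpha<1$. Then*
$$
X/S_{\alpha,3}\overset d=M_3(F_{X/S_\alpha}).
$$
*Hence $X/S_{\alpha,3}$ is star unimodal about a centerpoint of the law of $X/S_\alpha$.*

*Proof.* The gamma identity of [7, Proposition 2.8] gives
$$
\gamma_3/S_{\alpha,3}\overset d=\gamma_{3/\alpha}^{1/\alpha},\qquad
\gamma_1/S_\alpha\overset d=\gamma_1^{1/\alpha}.
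$$
Put $R=X/S_\alpha$, which has a finite logarithmic moment. For $t>0$,
$$
\mathbb E\big[(1+i\xi\cdot X/S_{\alpha,3})^{-3}\big]=(1+\Psi(\xi))^{-3/\alpha},
\qquad
\mathbb E\big[(1+it\,\xi\cdot R)^{-1}\big]=\frac1{1+t^\alpha\Psi(\xi)} .
$$
Subtract both sides of the second identity from 1, and integrate over $(0,1)$ against $dt/t$. This gives
$$
\mathbb E[\log(1+i\xi\cdot R)]=\alpha^{-1}\log(1+\Psi(\xi)).
$$
By (1.3), $X/S_{\alpha,3}$ and $M_3(F_R)$ have the same transform of order 3, and hence the same law. Now apply Proposition 3.2. $\square$

### 4.2. Poisson–Dirichlet means and occupation times

**Proposition 4.2.** *Let $0\le\alpha<1$, let $(P_k)$ have the law $\mathrm{PD}(\alpha,3)$, and let $(R_k)$ be an independent i.i.d. sequence in $\mathbb R^2$. If $\sum P_kR_k$ converges absolutely almost surely, then it is star unimodal.*

*Proof.* For $\alpha=0$ this is Proposition 3.2. For $\alpha>0$, a $\mathrm{PD}(\alpha,3)$ sequence is obtained by splitting the terms of a $\mathrm{PD}(0,3)$ sequence according to independent $\mathrm{PD}(\alpha,0)$ sequences, and then ranking [15, Proposition 22]. Regrouping the series shows that its sum is a Dirichlet mean of order 3, whose base is the law of the $\mathrm{PD}(\alpha,0)$ mean; see also [8]. The regrouped series converges absolutely, so this base has a logarithmic moment. Proposition 3.2 applies. $\square$

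**Example 4.1 (Occupation times on a spider).** Consider a Bessel process of dimension $2-2\alpha$ on $n$ rays, with arbitrary probabilities for the rays, as in Barlow, Pitman and Yor [1]. Tilt its law, as in [7], so that its excursion lengths on $[0,1]$ follow $\mathrm{PD}(\alpha,3)$. By Proposition 4.2, any two linear combinations of the times spent on the rays are jointly star unimodal. For $n=3$ this covers the full occupation vector, for every $\alpha\in(0,1)$.

### 4.3. Cauchy laws and subordinated stable laws

**Proposition 4.3.** *Let $C$ be any strictly 1-stable vector in $\mathbb R^2$, with exponent $\Psi$. Then:*

(i) *$C$ is star unimodal about a centerpoint of its own law;*

(ii) *$WC$ is star unimodal whenever $W$ is a nonnegative Dirichlet mean of order 3;*

(iii) *for every $0<\alpha<1$, the strictly $\alpha$-stable law with exponent $\Psi^\alpha$ is star unimodal.*

*Proof.* Write $W=\sum P_kT_k$ with $T_k\ge0$ i.i.d., and let $C_k$ be independent copies of $C$. Conditioning on $(P_k,T_k)$ and using the homogeneity of $\Psi$ gives
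$$
\sum P_kT_kC_k\overset d=WC .
$$
This is Proposition 2.2 of Letac and Piccioni [12]. So $WC\overset d=M_3(F_{T_1C})$, and (ii) follows from Proposition 3.2. Taking $T_k=1$ gives (i).

The law in (iii) is that of $S_\alpha C$. It therefore suffices to show that $S_\alpha$ is a Dirichlet mean of order 3. Both $\gamma_3$ and $S_\alpha$ are generalized gamma convolutions, and Bondesson [2] proved that this class is closed under independent products. Hence there are $a\ge0$ and a measure $\Lambda$ on $(0,\infty)$ such that
$$
-\log\mathbb E[(1+\lambda S_\alpha)^{-3}]=a\lambda+\int\log(1+\lambda r)\,\Lambda(dr),\qquad\lambda>0 .
$$
Since $\mathbb E[S_\alpha^{-3}]<\infty$, the left side is $3\log\lambda+O(1)$ as $\lambda\to\infty$. So $a=0$ and $\Lambda$ has total mass 3. The Cifarelli–Regazzini identity then gives $S_\alpha\overset d=M_3(\Lambda/3)$. $\square$

**Remark 4.1.** Star unimodality cannot be strengthened to convexity of the level sets. A pair of independent standard Cauchy variables is a Dirichlet mean of order 3, and the low level sets of its density are not convex.

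**Remark 4.2.** Suppose that $C$ is not carried by a line, so that it has a smooth density $f$. The associated Cauchy process has transition densities $p_t(x)=t^{-2}f(x/t)$. By (i),
$$
t^2p_t(x+tm)=f(m+x/t)
$$
is nondecreasing in $t$. Equivalently, every nondegenerate planar strictly 1-stable process satisfies the Li–Yau type inequality
$$
\partial_tp_t+m\cdot\nabla p_t\ge-\frac2t\,p_t ,
$$
with equality at the point $tm$.

## 5. A remark on other orders

The order in Proposition 3.2 is the smallest possible.

**Proposition 5.1.** *Let $0<\theta<3$, and let $H$ be uniform on the vertices of a nondegenerate triangle. Then $M_\theta(H)$ is not star unimodal about any point.*

*Proof.* In barycentric coordinates the density is proportional to $(x_1x_2x_3)^{\theta/3-1}$. It is continuous inside the triangle and tends to infinity at the edges. A mode $m$ would belong to the support, which is the closed triangle. Choose an edge not containing $m$, and let $x$ approach the midpoint of that edge from inside. Then $f(x)\to\infty$, while $(m+x)/2$ converges to an interior point. This contradicts (1.4) with $t=1/2$. $\square$

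We expect (1.2) to hold for all $\theta>3$, and its analogue in $\mathbb R^d$ to hold for all $\theta\ge d+1$. Neither is proved here. Finite sums $\sum\gamma_{a_j}y_j$ are limits of rescaled Dirichlet means as $\theta\to\infty$, and stable laws are limits of translates of such sums. So these extensions would settle the unimodality of all stable laws in the corresponding dimension. Our argument does not extend directly: for $\theta>3$ the gradient of the density depends on the distances to the mass of $H$ as well as on its directions, and (2.2) no longer holds.
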